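\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Analytic Sharp Fronts via the Tangent Angle]{Analytic Sharp Fronts for Singular SQG via the Tangent Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Khor and Rodrigo that an analytic sharp front for the singular generalised SQG equation has a unique analytic evolution for a short time. After a change of time, the tangent angle of the front solves one scalar equation, made up of a fixed skew-symmetric Fourier multiplier and a nonlinearity of order one. We solve it by the contraction principle in a weighted Wiener algebra. No abstract Cauchy--Kowalevski theorem is used.
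\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $\beta\in(0,2)$. In the generalised SQG equation
\[
\theta_t+(|\nabla|^{-2+\beta}\nabla^\perp\theta)\cdot\nabla\theta=0,
\]
a scalar $\theta$ on the plane is transported by a velocity which, for $\beta>1$, is more singular than that of the Surface Quasi-Geostrophic equation ($\beta=1$). A sharp front is a solution equal to the indicator function of a moving domain. We identify $\R^2$ with $\CC$ and put
\[
\T:=\R/\Z,\qquad I:=[-\tfrac12,\tfrac12],\qquad \D f(s,y):=f(s+y)-f(s).
\]
With the normalisation of \cite{KR}, the boundary $z=z(s,t)$, $s\in\T$, of the domain obeys the contour dynamics equation
\begin{equation}\label{cde}
z_t=\zeta[z]+\lambda z_s,\qquad \zeta[z]:=-\int_I\frac{\D z_s}{|\D z|^\beta}\dd y .
\end{equation}
The real function $\lambda(s,t)$ affects only the parameterisation, and is required to satisfy $\lambda(0,t)=0$.

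Smooth SQG fronts were constructed by Rodrigo \cite{Rod}. For closed curves in Sobolev spaces, local existence is due to Gancedo \cite{Gan} when $\beta\le1$, and to Chae, Constantin, C\'ordoba, Gancedo and Wu \cite{CCCGW} when $\beta>1$. See \cite{GP,CS} for rougher curves and \cite{BCGS} for longer lifespans near a circle. Analytic SQG fronts were obtained by Fefferman and Rodrigo \cite{FR}, ahead of their construction of almost-sharp fronts \cite{FR2}.

Our subject is the corresponding result for $\beta\in(1,2)$, due to Khor and Rodrigo \cite[Theorems 1.1 and 5.14]{KR}. As in their work, curves are regularly parameterised, and analyticity means analyticity in $s$, on a strip whose width is bounded below in time (Definition \ref{def-sol}). A curve has \emph{uniform speed} if $|z_s|$ does not depend on $s$.

\begin{thm}\label{main}
Let $\beta\in(0,2)$. For every analytic simple closed curve $z_0:\T\to\R^2$, equation \eqref{cde} has an analytic solution on some interval $[0,T^*]$, $T^*>0$, with $z(\cdot,0)=z_0$. Any two analytic solutions starting from $z_0$ trace the same curves for as long as both exist. If $z_0$ has uniform speed, the solution can be chosen with uniform speed, and it is then unique.
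\end{thm}

The obstacle is that $\zeta$ loses more than one derivative when $\beta>1$. The proof in \cite{KR} differentiates $\zeta$ and $\lambda$ twice and forms a system in four unknowns: $z$, $z_s$, $z_{ss}$ and an arc-chord function on $\T^2$. It then proves an abstract Cauchy--Kowalevski theorem in a scale of Banach spaces and applies it to the system. We differentiate $\zeta$ once and use one real unknown, the tangent angle. Uniform speed is then built in and the curve closes automatically, so there are no constraints to propagate. The analysis consists of one linear and one nonlinear estimate in a single Banach algebra.

The ingredients have been used before, and our contribution is to combine them. The angle--length variables, in which the leading operator has constant coefficients, come from Hou, Lowengrub and Shelley \cite{HLS}; Ambrose \cite{Amb} used them to prove well-posedness for vortex sheets with surface tension. Uniform speed was brought to sharp fronts in \cite{Gan}, and for $\beta<1$ Kiselev and Luo \cite{KL} isolated a dispersive multiplier in the equation for the curvature. From \cite{KR} we keep three ideas: freezing the arc-chord ratio on the diagonal, removing the length by a change of time, and solving the skew-symmetric part exactly. Our norm is that of Duchon and Robert \cite{DR}, except that the strip shrinks with time, as is usual in Cauchy--Kowalevski arguments \cite{Asa,Caf}.

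Section \ref{sec-prelim} reduces the theorem to uniform speed. Section \ref{sec-deriv} finds the leading term of $\zeta_s$, and Section \ref{sec-rewrite} derives the equation for the angle. Section \ref{sec-contraction} solves that equation and concludes the proof.

\section{Preliminaries}\label{sec-prelim}

\begin{defn}\label{def-sol}
A function $f:\T\times[0,T]\to\CC$ is \emph{analytic} if, for some $\delta>0$, it has a continuous extension to $\{|\Im s|\le\delta\}\times[0,T]$ that is holomorphic in $s$ for $|\Im s|<\delta$. A \emph{front} is a function $z$ such that $z$ and $z_t$ are analytic, $z_s\ne0$, and each $z(\cdot,t)$ is injective on $\T$. An \emph{analytic solution} of \eqref{cde} is a front that satisfies \eqref{cde} for some real $\lambda$ with $\lambda(0,t)=0$.
\end{defn}

By compactness, a front satisfies $|\D z|\ge c|y|$ for $y\in I$, with $c>0$. The integrand of $\zeta[z]$ and its $s$-derivative are therefore $O(|y|^{1-\beta})$, which is integrable. So we may differentiate under the integral, and $\zeta[z]$ and $\partial_s\zeta[z]$ are continuous.

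\begin{lem}[Reparameterisation]\label{lem-reparam}
Let $z$ be an analytic solution of \eqref{cde}. Let $\sigma(s,t)$ be real, with $\sigma-s$ and $\sigma_t$ analytic and $\sigma_s>0$. Then $z(\sigma(s+a(t),t),t)$ is an analytic solution for some $C^1$ function $a$ with $a(0)=0$.
\end{lem}

\begin{proof}
The composition $\tilde z:=z\circ\sigma$ in the first variable is a front, and
\[
\D\tilde z_s=\sigma_s(s+y)\,\D(z_s\circ\sigma)+(z_s\circ\sigma)\,\D\sigma_s .
\]
Changing variables from $y$ to $\D\sigma$ in the integral of the first term gives
\[
\zeta[\tilde z]=\zeta[z]\circ\sigma-(z_s\circ\sigma)\int_I\frac{\D\sigma_s}{|\D\tilde z|^\beta}\dd y .
\]
Hence $\tilde z_t-\zeta[\tilde z]=\tilde\lambda\tilde z_s$ with $\tilde\lambda$ real, and this identity shows that $\tilde\lambda$ and $\tilde\lambda_s$ are continuous. Solve $a'=-\tilde\lambda(a,t)$, $a(0)=0$. Then $\tilde z(s+a(t),t)$ satisfies \eqref{cde} with coefficient $\tilde\lambda(s+a,t)+a'$, which vanishes at $s=0$.
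\end{proof}

It now suffices to prove the last sentence of Theorem \ref{main}. Indeed, let $\ell_0(s):=\int_0^s|z_0'|\big/\int_0^1|z_0'|$. The curve $z_0\circ\ell_0^{-1}$ is analytic with uniform speed, and the lemma with $\sigma=\ell_0$ turns a solution starting from it into one starting from $z_0$. Conversely, given a solution starting from $z_0$, let $\sigma(\cdot,t)$ be the inverse of its normalised arc-length function at time $t$. By the holomorphic inverse function theorem and compactness, the lemma applies. It gives a uniform speed solution that starts from $z_0\circ\ell_0^{-1}$ and traces the same curves.

From now on, therefore, $z_0'=L_0e^{i\varphi_0}$, where $L_0>0$ is a constant and $\varphi_0:\R\to\R$ is real analytic.

\section{Computing the derivative of the velocity}\label{sec-deriv}

For a smooth function $\varphi:\R\to\R$, set
\[
w:=e^{i\varphi},\qquad P(s,y):=\int_0^1w(s+ay)\dd a .
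\]
We call $\varphi$ an \emph{angle} if $w$ is $1$-periodic and $P\ne0$ on $\T\times I$. We do not require that $w$ be the tangent of a closed curve. For an angle, define the functions, $1$-periodic in $s$,
\[
G:=|P|^{-\beta},\qquad V:=-\int_IG\,\D w\,\frac{\mathrm dy}{|y|^\beta}.
\]
If $z$ is a closed curve with $z_s=Lw$ for a constant $L>0$, then $\D z=LyP$. So $z$ is simple exactly when $\varphi$ is an angle, and in that case
\begin{equation}\label{zetaV}
\zeta[z]=L^{1-\beta}V .
\end{equation}
In particular $\varphi_0$ is an angle. The only cancellation we need is
\begin{equation}\label{diag}
G(s,0)=|w(s)|^{-\beta}=1 .
\end{equation}

\begin{lem}[Leading term]\label{lem-leading}
Every angle satisfies $V_s=(iH\varphi+R)w$, where
\begin{align}
H\varphi&:=-\int_I\D\varphi_s\,\frac{\mathrm dy}{|y|^\beta},\label{defH}\\
R&:=-\int_I\Big[\,i\,\frac{G-1}y\,\D\varphi_s+\bar w\,\frac{\D w}y\,\big(G_s+iG\varphi_s(s+y)\big)\Big]\frac{y\dd y}{|y|^\beta}.\label{defR}
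\end{align}
\end{lem}

\begin{proof}
From $w_s=i\varphi_sw$ we get $\D w_s=iw\,\D\varphi_s+i\varphi_s(s+y)\,\D w$. Thus
\[
(G\,\D w)_s=iw\,\D\varphi_s+iw(G-1)\,\D\varphi_s+\big(G_s+iG\varphi_s(s+y)\big)\D w .
\]
Each term is $O(|y|)$. Integrate against $-|y|^{-\beta}\dd y$ and use $w\bar w=1$.
\end{proof}

The operator $H$ annihilates linear functions, and $He^{2\pi iks}=im(k)e^{2\pi iks}$ with
\begin{equation}\label{symbol}
m(k)=2\pi k\int_I\frac{1-\cos2\pi ky}{|y|^\beta}\dd y .
\end{equation}
We use only that $m$ is real, odd and $O(k^2)$.

\section{Rewriting the evolution as a scalar equation}\label{sec-rewrite}

For an angle $\varphi$, define
\[
\mu:=\int_\T\Re R\dd s,\qquad \Lambda(s):=\int_0^s(\mu-\Re R)\dd s',\qquad N[\varphi]:=\Im R+\Lambda\varphi_s .
\]
Note that $\Lambda$ is periodic and $\Lambda(0)=0$. Our equation, in a new time $\tau$, is
\begin{equation}\label{angle}
\varphi_\tau=H\varphi+N[\varphi],\qquad\varphi(\cdot,0)=\varphi_0 .
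\end{equation}
By an analytic solution of \eqref{angle} we mean a family of angles that satisfies it, with $\varphi-\varphi_0$ and $\varphi_\tau$ analytic.

\begin{prop}[The angle determines the front]\label{prop-equiv}
If $\varphi$ is an analytic solution of \eqref{angle}, then the formulas
\begin{equation}\label{recover}
L=L_0\exp\int_0^\tau\mu\dd\tau',\quad t=\int_0^\tau L^\beta\dd\tau',\quad z=z_0+\int_0^\tau L(V+\Lambda w)\dd\tau'
\end{equation}
define a uniform speed analytic solution of \eqref{cde} starting from $z_0$. Every such solution arises in this way.
\end{prop}

\begin{proof}
By Lemma \ref{lem-leading}, for any real $C^1$ function $b(s)$,
\begin{equation}\label{identity}
(V+bw)_s=\big[(\Re R+b_s)+i(H\varphi+\Im R+b\varphi_s)\big]w .
\end{equation}

Let $\varphi$ solve \eqref{angle}. With $b=\Lambda$, this identity gives
\[
z_{s\tau}=L(\mu+i\varphi_\tau)w=(Lw)_\tau ,
\]
so $z_s=Lw$ at all times. The curve $z$ is closed because the integrand that defines it is periodic, and simple because $\varphi$ is an angle. The continuous functions $z$ and $z_\tau$ are analytic because their $s$-derivatives are. Finally, \eqref{zetaV} gives
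\[
z_t=L^{-\beta}z_\tau=\zeta[z]+L^{-\beta}\Lambda z_s,
\]
which is \eqref{cde} with $\lambda=L^{-\beta}\Lambda$.

Conversely, let $z$ be a uniform speed analytic solution starting from $z_0$. Put $L:=|z_s|$, $w:=z_s/L$, $\tau:=\int_0^tL^{-\beta}\dd t'$ and $\varphi:=\varphi_0-i\int_0^\tau\bar ww_\tau\dd\tau'$. Then $e^{i\varphi}=w$, so $\varphi$ is an angle, and $\varphi-\varphi_0$ and $\varphi_\tau$ are analytic. By \eqref{zetaV}, equation \eqref{cde} reads $z_\tau=L(V+bw)$ with $b=L^\beta\lambda$. Differentiate in $s$, use \eqref{identity} and divide by $Lw$. The real and imaginary parts are
\[
L_\tau/L=\Re R+b_s,\qquad\varphi_\tau=H\varphi+\Im R+b\varphi_s .
\]
Integrating the first equation over $\T$ gives $L_\tau/L=\mu$. Since $b(0)=0$, it follows that $b=\Lambda$. This proves \eqref{angle} and \eqref{recover}.
\end{proof}

\section{The contraction argument}\label{sec-contraction}

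\subsection{The space and the linear equation}

Write $\hat f(k,\tau):=\int_\T f(s,\tau)e^{-2\pi iks}\dd s$.

\begin{defn}
Given $\rho,T>0$, let $A$ be the Banach space of continuous functions $f:\T\times[0,T]\to\CC$ for which
\[
\|f\|:=\sum_{k\in\Z}\ \sup_{0\le\tau\le T}e^{2\pi\rho(2-\tau/T)|k|}\,|\hat f(k,\tau)|<\infty .
\]
Put $\|u\|_1:=\|u\|+\|u_s\|$. Let $B_r$ be the set of real-valued $u\in A$ with $\|u\|_1\le r$. It is complete for the distance $\|u-v\|_1$.
\end{defn}

Elements of $A$ are analytic, as their Fourier series converge uniformly for $|\Im s|\le\rho$, and $|f|\le\|f\|$ pointwise. The weight is submultiplicative in $k$, so $\|fg\|\le\|f\|\|g\|$. Translation in $s$ and complex conjugation preserve the norm. If $f$ is analytic with $\delta=3\rho$, shifting the contour gives $|\hat f(k,\tau)|\le e^{-6\pi\rho|k|}\sup|f|$, the supremum being over the strip. Hence
\begin{equation}\label{strip}
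\|f\|_1\le C_\rho\sup_{|\Im s|\le3\rho,\ 0\le\tau\le T}|f(s,\tau)|,
\end{equation}
where $C_\rho=\sum_k(1+2\pi|k|)e^{-2\pi\rho|k|}$ does not depend on $T$.

\begin{lem}[Gain of one derivative]\label{lem-linear}
For real-valued $f\in A$, the problem $u_\tau=Hu+f$, $u(\cdot,0)=0$, has exactly one solution $u=Sf$ with $u$ and $u_\tau$ analytic. It is real-valued, and
\[
\|Sf\|_1\le(1+\rho^{-1})\,T\,\|f\| .
\]
\end{lem}

\begin{proof}
The equation forces
\[
\hat u(k,\tau)=\int_0^\tau e^{im(k)(\tau-\tau')}\hat f(k,\tau')\dd\tau' .
\]
Let $f_k$ be the $k$th term of the sum defining $\|f\|$. Since $m$ is real,
\[
e^{2\pi\rho(2-\tau/T)|k|}|\hat u(k,\tau)|\le f_k\int_0^\tau e^{-2\pi\rho|k|(\tau-\tau')/T}\dd\tau' .
\]
The integral is at most $T$, and at most $T/(2\pi\rho|k|)$ if $k\neq0$. Summing over $k$ gives $\|u\|\le T\|f\|$ and $\|u_s\|\le\rho^{-1}T\|f\|$. As $m(k)=O(k^2)$, the series for $Hu$ and $u_\tau$ converge uniformly for $|\Im s|\le\rho/2$. So $u$ is a solution and $u_\tau$ is analytic. Finally, $u$ is real because $m$ is odd.
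\end{proof}

\subsection{Estimates}

Write $Q:=|P|^2$, and let $w_0$ and $Q_0$ correspond to $\varphi=\varphi_0$. The periodic functions $w_0$ and $\varphi_0'$ are analytic. So is $H\varphi_0$, by \eqref{symbol}, since $\varphi_0$ is the sum of a linear function and a periodic analytic one. Moreover
\[
Q_0(s,y)=\int_0^1\!\!\int_0^1\cos\big(\varphi_0(s+ay)-\varphi_0(s+a'y)\big)\dd a\dd a'
\]
is holomorphic in $s$ on a strip, jointly continuous in $(s,y)$ there, and positive on $\T\times I$. By compactness we can fix $\rho_0>0$ such that these four functions extend to $|\Im s|\le3\rho_0$, with $\Re Q_0>0$ there for all $y\in I$. For $\rho\le\rho_0$ and fixed $p\in\R$, inequality \eqref{strip} shows that
\begin{equation}\label{data}
\|w_0\|,\ \|\varphi_0'\|,\ \|H\varphi_0\|,\ \|Q_0(\cdot,y)^p\|\quad\text{are bounded uniformly in $T$ and $y$.}
\end{equation}

\begin{lem}[Loss of one derivative]\label{lem-nonlinear}
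Let $0<\rho\le\rho_0$. There are $r\in(0,1]$ and $M>0$, independent of $T$, with the following property. For $u,v\in B_r$, the function $\varphi_0+u$ is an angle at each time, and $F(u):=H\varphi_0+N[\varphi_0+u]$ satisfies
\[
\|F(u)\|\le M,\qquad\|F(u)-F(v)\|\le M\|u-v\|_1 .
\]
\end{lem}

\begin{proof}
Consider elements of $A$ that depend on $u\in B_r$, and possibly on parameters $y\in I$ and $a\in[0,1]$. Call such a quantity \emph{controlled} if it is a bounded Lipschitz map $B_r\to A$, with constants independent of $T$ and of the parameters.

Sums, products, translates and conjugates of controlled quantities are controlled. By Minkowski's inequality, so are their integrals in a parameter against a finite signed measure; all integrands below are jointly continuous. If $f$ is controlled and $\|f\|\le K$, then any power series in $f$ with radius of convergence greater than $K$ is controlled, because $\|f^n-g^n\|\le nK^{n-1}\|f-g\|$ when $\|f\|,\|g\|\le K$. The functions in \eqref{data} do not depend on $u$, so they are controlled. We apply these rules with $\varphi=\varphi_0+u$.

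\emph{Step 1: the chord.} On $B_1$, the quantities $\varphi_s=\varphi_0'+u_s$, $w=w_0e^{iu}$ and $w_s=i\varphi_sw$ are controlled. Hence so are $P$,
\[
P_s=\frac{\D w}y=\int_0^1w_s(s+ay)\dd a\quad\text{and}\quad P_y=\int_0^1a\,w_s(s+ay)\dd a ,
\]
and therefore also $Q=P\bar P$, $Q_s$ and $Q_y$.

\emph{Step 2: the kernel.} The quantity $q:=Q/Q_0-1$ is controlled on $B_1$ and vanishes when $u=0$. So there is $r\in(0,1]$, independent of $T$ and $y$, such that $\|q\|\le\frac12$ on $B_r$. From now on $u\in B_r$. Then $Q\ge Q_0/2>0$, so $\varphi$ is an angle. By the binomial series, $Q^p=Q_0^p(1+q)^p$ is controlled for each real $p$. It follows that
\[
G=Q^{-\beta/2},\qquad G_s=-\tfrac\beta2Q^{-\beta/2-1}Q_s,\qquad G_y=-\tfrac\beta2Q^{-\beta/2-1}Q_y
\]
are controlled. By \eqref{diag}, so is
\[
\frac{G-1}y=\int_0^1G_y(s,ay)\dd a .
\]

\emph{Step 3: the nonlinearity.} Every factor inside the bracket in \eqref{defR} is now controlled; the factor $\D\varphi_s$ is just a difference of two translates of $\varphi_s$. The signed measure $y|y|^{-\beta}\dd y$ is finite on $I$ because $\beta<2$. So $R$ is controlled. The function
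\[
\Lambda=\sum_{k\ne0}\widehat{\Re R}(k,\tau)\,\frac{1-e^{2\pi iks}}{2\pi ik}
\]
is real-linear in $R$ and satisfies $\|\Lambda\|\le\|R\|$. Hence $\Lambda$ is controlled, and so is $F(u)=H\varphi_0+\Im R+\Lambda\varphi_s$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{sec-prelim}, we need only consider uniform speed. Fix $\rho\in(0,\rho_0]$, take $r$ and $M$ from Lemma \ref{lem-nonlinear}, and let $T>0$ satisfy
\begin{equation}\label{smallT}
(1+\rho^{-1})\,TM\le r/2 .
\end{equation}
By Lemmas \ref{lem-linear} and \ref{lem-nonlinear}, the map $u\mapsto SF(u)$ sends $B_r$ into itself and has Lipschitz constant at most $\frac12$. It therefore has exactly one fixed point. For $u\in B_r$, Lemma \ref{lem-linear} shows that $u=SF(u)$ if and only if $\varphi_0+u$ is an analytic solution of \eqref{angle}. Proposition \ref{prop-equiv} now gives the required solution of \eqref{cde}, with $T^*=\int_0^TL^\beta\dd\tau$.

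For uniqueness, take two uniform speed analytic solutions starting from $z_0$. By Proposition \ref{prop-equiv}, they come from analytic solutions $\varphi_0+u_1$ and $\varphi_0+u_2$ of \eqref{angle}. Choose $\rho\le\rho_0$ so small that both $u_j$ are analytic with $\delta=3\rho$. Their extensions are uniformly continuous and vanish at $\tau=0$. So by \eqref{strip}, both $u_j$ lie in $B_r$ once $T$ is small, and we may also assume \eqref{smallT}. Both are then fixed points of $SF$, so they agree on $[0,T]$. By \eqref{recover}, the two solutions of \eqref{cde} agree near $t=0$.

By continuity there is a largest interval $[0,t_1]$ on which they agree. If both existed beyond $t_1$, the same argument with initial curve $z(\cdot,t_1)$ would enlarge it. So they agree for as long as both exist.
\end{proof}

\end{document}
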